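# Semicircle Law and Modular Invariance of 2D CFTs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modular invariance is known to fix the average size of heavy-light-heavy three-point functions in two-dimensional CFTs. We show that it also fixes the eigenvalue distribution of the matrix which they form. In any compact unitary CFT with $c>1$ and a twist gap, the matrix of a scalar primary between states of large spin, in a narrow window of twist, obeys Wigner's semicircle law. Different primaries become freely independent of each other and of the Hamiltonian. No ensemble, typicality assumption or large $c$ limit is used.

## 1 Introduction

Modular invariance ties the heavy states of a two-dimensional conformal field theory (2D CFT) to its vacuum. The oldest example is the Cardy formula for the entropy $S$ [1], and torus one-point functions give a similar formula for diagonal three-point functions [2]. Hikida, Kusuki and Takayanagi [3] treated the off-diagonal ones (see also [4]). For states of nearly equal energy they found, up to powers of the energy,

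$$
\overline{|\langle A|O|B\rangle|^2}\sim e^{-S},\qquad 
\overline{\langle A_1|O|A_2\rangle\cdots\langle A_n|O|A_1\rangle}\sim e^{(1-n)S}. \tag{1}
$$

These are the exponents of the Eigenstate Thermalization Hypothesis (ETH), where the off-diagonal elements are $e^{-S/2}R_{AB}$ with $R$ a random matrix. Whether $R$ really behaves as a random matrix was left open in [3]. The exponents cannot decide this. In a window of $N=e^S$ states the cyclic average equals $N^{-n}\,\mathrm{Tr}\,O^n$, which can scale as in (1) even for a diagonal matrix.

The estimates (1) have since been sharpened. The variance is given by a Virasoro crossing kernel [5] and obeys Tauberian bounds [6]. Higher moments were studied in [7, 8]. The closest work is [8], which combines crossing with a typicality assumption to obtain the cubic and quartic moments and the entropy scaling of the others. At large spin, a twist gap leads to vacuum dominance in torus correlators [9] and to rigorous asymptotics for the density of states [10].

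The eigenvalues of an operator truncated to a narrow window give a finer test of randomness, which has been studied numerically in spin chains [11]. A semicircle has been derived by assuming ETH to all orders [12] or Haar-random eigenvectors [13]. It also appears for operators of large dimension in JT supergravity [14]. We know of no derivation from the consistency conditions of an individual CFT.

In this article we give one. We take the states of spin $J$ which are primary for the left-moving Virasoro algebra and have $L_0\in[h_*,h_*+\delta]$, where $h_*>\frac{c-1}{24}$. Right-moving descendants are included, as in [3]. With an explicit normalization, the matrix $R\propto\langle A|O|B\rangle$ satisfies

$$
\lim_{J\to\infty}\frac1N\mathrm{Tr}\,R^{2k}=\frac{1}{k+1}\binom{2k}{k}+O(\delta),\qquad 
\lim_{J\to\infty}\frac1N\mathrm{Tr}\,R^{2k+1}=0 \tag{2}
$$

for every $k$. These are the moments of the semicircle. The result concerns states which are heavy because of their spin, and we make no claim at small spin.

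Besides the CFT axioms, we use the known crossing transformations of Virasoro blocks, quoted in section 3.1. Chord diagrams weighted by $6j$ symbols are familiar from JT gravity [15]. The reduction to pairings and the Hilbert space of open chords adapt ideas from [16].

Section two derives a Wick theorem at large spin from modular invariance. Section three evaluates its terms in a narrow window, obtains the semicircle law and compares it with ETH. Section four discusses what remains open.

## 2 Modular Invariance on Torus at Large Spin

We make three assumptions.

- **(a)** The CFT is unitary, with $c=\bar c>1$, a unique vacuum and integer spins. Moreover $\mathrm{Tr}\,e^{-\beta H}<\infty$ for $\beta>0$, where $H=L_0+\bar L_0$.
- **(b)** Torus correlators at distinct points are given by convergent traces and are modular covariant.
- **(c)** Every Virasoro primary other than the vacuum has $h,\bar h\ge\tau_0$, for some $\tau_0\in(0,1]$.

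Let $O$ be a Hermitian, unit-normalized primary of weights $(h_O,h_O)$, with $h_O>0$, placed at the origin of the cylinder. If $Y$ is a product of $O$'s at distinct points of the circle, the squared Hilbert–Schmidt norm of $e^{-\eta H}Ye^{-\eta H}$ is a torus correlator. Hence this operator is trace class for every $\eta>0$. Below, $C$ and $\gamma$ denote positive constants independent of $J$ and $\epsilon$.

We write the torus $n$-point function with independent left and right variables:

$$
G=\mathrm{Tr}\prod_{j=1}^n\Big[e^{-(w_j-w_{j-1})L_0-(\bar w_j-\bar w_{j-1})\bar L_0}\,O\Big],\qquad w_0=w_n-\beta,\quad \bar w_0=\bar w_n-\bar\beta. \tag{3}
$$

We call the differences in the exponents *gaps*. The function $G$ is holomorphic in the tube where all gaps have positive real part. It is periodic under $(w_j,\bar w_j)\to(w_j+2\pi i,\bar w_j-2\pi i)$.

Introduce real coordinates by $w_j=y_j\beta+ix_j$ and $\bar w_j=\bar y_j\bar\beta-i\bar x_j$. Suppose that the $x_j$ and the $\bar x_j$ have the same strict ordering, and that each set spans less than $2\pi$. Then

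$$
G=e^{\frac{c}{24}(\beta'+\bar\beta'-\beta-\bar\beta)}\Big(\frac{4\pi^2}{\beta\bar\beta}\Big)^{nh_O}G',\qquad \beta'=\frac{4\pi^2}{\beta},\quad\bar\beta'=\frac{4\pi^2}{\bar\beta}. \tag{4}
$$

Here $G'$ is the trace (3) with moduli $\beta',\bar\beta'$, and with the operators ordered by $x_j$ and placed at

$$
w_j'=\frac{x_j\beta'}{2\pi}-2\pi iy_j,\qquad \bar w_j'=\frac{\bar x_j\bar\beta'}{2\pi}+2\pi i\bar y_j .
$$

At Euclidean points, (4) is assumption (b). It extends by holomorphy, because the region is convex in the coordinates $(\beta,\bar\beta,x,y,\bar x,\bar y)$.

### 2.1 Bounds on Multi-Point Functions

Set $\nu=\pi^2c/6$. For fixed $a>0$ and even $M$, define $D=e^{-aL_0-\epsilon\bar L_0}$ and $O_M=D^{1/2M}OD^{1/2M}$. In terms of Schatten norms, we have for $0<\epsilon\le1$

$$
\mathrm{Tr}\,D\le Ce^{\nu/\epsilon},\qquad \|O_M\|_M^M\le C\epsilon^{-Mh_O}e^{\nu/\epsilon}. \tag{5}
$$

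Indeed, $\|O_M\|_M^M$ is (3) with equally spaced points and $x_j=\bar x_j=0$. In the dual channel these points form a fixed equal-time product $Y$. Continuing in $\beta,\bar\beta$ alone gives (4) with $G'=\mathrm{Tr}\,Ye^{-\beta'L_0-\bar\beta'\bar L_0}$, which stays bounded as $\bar\beta'\to\infty$. The first bound is the case $Y=1$, and by monotonicity it holds for all $\epsilon>0$.

The same argument at $\beta=\bar\beta=2M\eta$ bounds the operator norm of $e^{-\eta H}Oe^{-\eta H}$ by $C_M\eta^{-2h_O}e^{\nu/(M^2\eta)}$. Since $M$ is arbitrary,

$$
\|e^{-\eta H}Oe^{-\eta H}\|\le e^{o(1/\eta)}\qquad(\eta\to0). \tag{6}
$$

Now let $\mathrm{Re}\,\bar\beta=\epsilon$. Suppose the right gaps have real parts at least $\epsilon/2n$, and the left gaps have real parts at least some fixed $a>0$. With $M=2n$, each exponential in (3) takes the form $D^{1/2M}u_jD^{r_j}D^{1/2M}$, where $\|u_j\|\le1$, $r_j\ge0$ and $\sum r_j=\frac12$. Hölder's inequality gives

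$$
|G|\le\|O_M\|_M^n\,(\mathrm{Tr}\,D)^{1/2}\le C\epsilon^{-nh_O}e^{\nu/\epsilon}. \tag{7}
$$

### 2.2 Projection onto Fixed Spin

Let $O_J$ be the block of $O$ on the states with $\bar L_0-L_0=J$, and let $\mathrm{Tr}_J$ be the trace over them. We study

$$
T_J(f_1,\dots,f_n)=\mathrm{Tr}_J\,(f_1O_Jf_2O_J\cdots f_nO_J),
$$

starting with $f_j=e^{-s_jL_0}$, $s_j>0$. Put $\epsilon=\sqrt{\nu/J}$ and $z=\epsilon+i\theta$. Averaging each operator over the circle and extracting the spin, we get

$$
T_J=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{zJ}\int_0^{2\pi}\prod_j\frac{dx_j}{2\pi}\;G, \tag{8}
$$

where $G$ is evaluated at

$$
\bar w_j=\frac{jz}{n}-ix_j,\quad\bar\beta=z,\qquad w_j=\sum_{i\le j}s_i-\frac{jz}{n}+ix_j,\quad\beta=\sum_is_i-z. \tag{9}
$$

Let $d(x)$ be the largest distance on the circle from a point $x_j$ to its nearest neighbor, with $d=\pi$ if $n=1$. We claim that, for the right variables in (9),

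$$
|G|\le C\epsilon^{-nh_O}e^{\nu/\epsilon}\exp\Big[-\gamma\min\Big(\frac{\theta^2}{\epsilon^3},\frac1\epsilon\Big)-\gamma\,\frac{d(x)}{\epsilon}\Big], \tag{10}
$$

uniformly for left variables in any compact subset of the tube. We first prove this on a set where the dual channel converges well, and then propagate it.

*Step 1: separating the points.* When $\bar w_j$ moves in a disc of radius $r$, the coordinate $\bar x_j$ sweeps an interval of half-length $r|z|/\epsilon$. Moving the $\bar w_j$ one after another by at most $\epsilon/8n$, we can therefore separate all $\bar x_j$ by at least $\rho|z|$ modulo $2\pi$. Here $\rho>0$ depends only on $n$, and is small enough that the separation persists on a polydisc of radius proportional to $\epsilon$.

By periodicity we bring the $\bar x_j$ into one period. We take the left points in a small ball around equally spaced $y_j$ and equally spaced $x_j$, ordered like the $\bar x_j$. On this set (4) applies. The left gaps of $G'$ have real parts bounded below, and its right gaps have real parts at least $2\pi\rho\epsilon/|z|$.

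*Step 2: $|\theta|\le\epsilon$.* All gaps of $G'$ are now bounded below, so $G'$ is bounded. The prefactor in (4) obeys

$$
|e^{\nu/z}|\le e^{\nu/\epsilon}e^{-\nu\theta^2/2\epsilon^3}.
$$

Let $E_0$ project onto $\bar L_0=0$. By (c), its range is the left vacuum module, and $e^{-t\bar L_0}=E_0+O(e^{-\tau_0\mathrm{Re}\,t})$ in norm. The two right gaps next to the most isolated point have real parts at least $\pi d(x)/\epsilon-C$. Since $E_0OE_0=0$, we find $|G'|\le Ce^{-\gamma d(x)/\epsilon}$.

*Step 3: $\epsilon\le|\theta|\le\pi$.* The right gaps of $G'$ have real parts at least $\rho\epsilon$, adding up to $B=4\pi^2\epsilon/|z|^2$. We apply (6) to each operator with $\eta=\rho\epsilon/4$, which leaves at least half of each gap. Hölder's inequality and (5) then give, for some fixed $a>0$,

$$
|G'|\le e^{o(1/\epsilon)}\,\mathrm{Tr}\,e^{-aL_0-B\bar L_0/2},\qquad 
\log|G|\le\nu\Big(\frac{\epsilon}{|z|^2}+\frac{|z|^2}{2\pi^2\epsilon}\Big)+o(1/\epsilon).
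$$

The bracket is convex in $|z|^2\in[2\epsilon^2,\pi^2+\epsilon^2]$ and equals $\frac1{2\epsilon}+O(\epsilon)$ at both ends. As $d(x)\le\pi$, the bound (10) follows on our set.

*Step 4: returning to the original point.* Fix $\beta$ and $z$, and regard $G\,\epsilon^{nh_O}e^{-\nu/\epsilon}$ as a function of the $w_j$ and of the displacements of the $\bar w_j$ in units of $\epsilon$. By (7) it is bounded on a convex domain of fixed size, which allows displacements up to $1/4n$. Steps 2 and 3 show that it is small on a ball of fixed radius.

By repeated use of the three-circles theorem, a holomorphic function bounded by $1$ on the domain and by $t$ on the ball is bounded by $t^{\gamma}$ on any compact subset. The exponent depends only on the diameter, the radius of the ball and the distances to the boundary. These are all uniform here, so (10) holds with a smaller $\gamma$.

### 2.3 Wick Contractions

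The set $d(x)\le L\epsilon$ has volume at most $C(L\epsilon)^{\lceil n/2\rceil}$, because the points then form at most $\lfloor n/2\rfloor$ clusters. Summing over shells in $d(x)$, we see that the $x$-integral of the last factor in (10) is $O(\epsilon^{(n+1)/2})$ for odd $n$.

For $n=2k$ it is $O(\epsilon^k)$. The region $d(x)>L\epsilon$ contributes a multiple of $\epsilon^k$ which tends to zero as $L\to\infty$, uniformly in $\epsilon$. In the remaining region, configurations with a cluster of three or more points have volume $O(\epsilon^{k+1})$. Thus only pairings $\pi$ of the $n$ points survive.

By dominated convergence we may fix $\theta/\epsilon^{3/2}$. For each pair $(i<j)$, which we call a chord, we set $x_i=\phi_{ij}$ and $x_j=\phi_{ij}+\epsilon\xi_{ij}$, with fixed $\xi_{ij}$ and fixed distinct $\phi_{ij}$.

Take first all $\xi_{ij}>0$, with the left points ordered so that (4) applies. The right gaps of $G'$ between different chords diverge, so each chord becomes $E_0OOE_0$. Only the module of $O$ propagates between these two operators. The chord therefore factorizes into the right-moving vacuum two-point function and a left-moving pair fused to the identity. This gives

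$$
\frac{G}{e^{\nu/z}(2\pi/z)^{nh_O}}\;\longrightarrow\;\Lambda_\pi(w,\beta)\prod_{(ij)\in\pi}\Big[2\sin\Big(\frac{\pi(j-i)}{n}-i\pi\xi_{ij}\Big)\Big]^{-2h_O}. \tag{11}
$$

Here $\Lambda_\pi$ is the chiral torus block in which the vacuum module runs in the dual channel, and each pair fuses to the identity along the segment joining it. It includes the left-moving prefactors of (4). Each pair is normalized as $(w_j-w_i)^{-2h_O}$ at short distance, and the phases of the two chiralities cancel.

By (7), the left side of (11) is locally bounded throughout the left tube and for $|\mathrm{Im}\,\xi_{ij}|<1/4n$. Vitali's theorem extends (11) to this whole domain, locally uniformly. In particular it applies at the points (9).

The remaining integrals are elementary. Shifting the contour turns each $\xi$-integral into

$$
\int d\xi\,(2\cosh\pi\xi)^{-2h_O}=\frac{\Gamma(h_O)^2}{2\pi\Gamma(2h_O)},
$$

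and the $\theta$-integral is Gaussian. Collecting the factors, we obtain

$$
\lim_{J\to\infty}\frac{T_J(f_1,\dots,f_n)}{\mathcal N_J\,\lambda_J^{n/2}}=\sum_{\pi}\int_0^{2\pi}\prod_{(ij)\in\pi}\frac{d\phi_{ij}}{2\pi}\;\Lambda_\pi, \tag{12}
$$

$$
\mathcal N_J=\Big(\frac{c}{96J^3}\Big)^{1/4}e^{2\pi\sqrt{cJ/6}},\qquad 
\lambda_J=\frac{\Gamma(h_O)^2}{2\pi\Gamma(2h_O)}\Big(\frac{24J}{c}\Big)^{h_O-\frac12}. \tag{13}
$$

The sum is empty for odd $n$. Without operators, the same steps show that $\mathrm{Tr}_J\,e^{-\beta L_0}/\mathcal N_J$ tends to $e^{\frac c{24}(\beta'-\beta)}\,\mathrm{Tr}_{\rm vac}\,e^{-\beta'L_0}$. Fixed-spin counting results of this kind are due to [10].

## 3 Constraints from Virasoro Crossing

### 3.1 Crossing Kernels

Write $c=1+6Q^2$, $Q=b+b^{-1}$, and $h=\alpha(Q-\alpha)=\frac{c-1}{24}+P^2$ with $\alpha=\frac Q2+iP$. For $O$ we choose $0<\mathrm{Re}\,\alpha_O\le Q/2$. For $P,P'>0$ define

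$$
d\mu(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b)\,dP,
$$

$$
C_0(P,P')=\frac{\Gamma_b(2Q)}{\sqrt2\,\Gamma_b(Q)^3}\,\frac{\Gamma_b(\frac Q2\pm iP\pm iP'\pm iP_O)}{\Gamma_b(Q\pm2iP)\Gamma_b(Q\pm2iP')\Gamma_b(Q\pm2iP_O)},
$$

with products over all signs. Both are smooth and positive. Let $V_{PP'}(w)$ be the chiral vertex operator of weight $h_O$, normalized by $\langle P|V_{PP'}(0)|P'\rangle=\sqrt{C_0(P,P')}$. We quote the following from [5, 17–20].

**(V1)** The vacuum character transforms as

$$
e^{\frac c{24}(\beta'-\beta)}\,\mathrm{Tr}_{\rm vac}\,e^{-\beta'L_0}=\int d\mu(P)\,\mathrm{Tr}_P\,e^{-\beta L_0}.
$$

**(V2)** An adjacent pair fused to the identity acts on the module $P$ as $\int d\mu(P')\,V_{PP'}(w)V_{P'P}(w')$.

**(V3)** Continuing two operators past each other in $\mathrm{Re}\,w$, at fixed $0<|\mathrm{Im}(w-w')|<2\pi$, gives

$$
V_{P_1P_t}(w')V_{P_tP_3}(w)=\int d\mu(P_s)\,e^{\pm i\pi(P_1^2+P_3^2-P_s^2-P_t^2)}\,\Omega\;V_{P_1P_s}(w)V_{P_sP_3}(w').
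$$

The sign is fixed by that of $\mathrm{Im}(w-w')$. For given $P_1,P_3$, this kernel is a unitary operator $U$ on $L^2(\mu)$. Up to a constant, $\Omega$ is the $6j$ symbol [18]

$$
\Delta_{12s}\Delta_{s34}\Delta_{23t}\Delta_{1t4}\int du\;S_b(2Q-u)\!\!\prod_{v\in\{12s,\,s34,\,23t,\,1t4\}}\!\!S_b(u-\alpha_v)\!\!\prod_{v\in\{1234,\,st13,\,st24\}}\!\!S_b(\alpha_v-u), \tag{14}
$$

$$
\Delta_{ijk}^2=\frac{S_b(\alpha_{ijk}-Q)}{S_b(\alpha_i+\alpha_j-\alpha_k)\,S_b(\alpha_i+\alpha_k-\alpha_j)\,S_b(\alpha_j+\alpha_k-\alpha_i)}.
$$

Multiple indices on $\alpha$ denote sums, and $\alpha_2,\alpha_4$ label the two exchanged operators. The contour is vertical and separates the two families of poles. Weights $h_O<\frac{c-1}{24}$ are reached by analytic continuation. No discrete terms arise, since $\mathrm{Re}(\alpha+\alpha_O)>Q/2$ for real $P$ [19].

**(V4)** These moves may be composed inside multi-point blocks. The resulting integrals over momenta and sums over descendants converge absolutely when the gaps are large enough.

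These statements concern Virasoro blocks only and do not refer to our CFT. We use them, including the convergence in (V4), at the level of rigor at which they are standard in the bootstrap literature. See [20] for their status and [21] for a mathematical construction from Liouville theory.

### 3.2 Chord Diagrams in a Window

We now expand $\Lambda_\pi$ in the original channel. Let $j$ be the first point which closes a chord, and let $i$ be its partner. Slide $w_i$ along the chord towards $w_j$. No operators collide, because different chords sit at different $\phi$. The point passes $i+1,\dots,j-1$, and each passage is a move (V3). The pair is then adjacent, and (V2) expresses it as an insertion into the block of the remaining chords.

We repeat this and finish with (V1). The result is a superposition of necklace traces

$$
\mathrm{Tr}\,[f_1V_{P_1P_2}\,f_2V_{P_2P_3}\cdots f_nV_{P_nP_1}], \tag{15}
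$$

with each $V$ evaluated at $w=i\phi$ for its own chord.

Let $\Pi$ project onto the left primaries, and let $I=[h_*,h_*+\delta]$ with $h_*>\frac{c-1}{24}$. We next extend (12) from exponentials to $f_j=\Pi\,g_j(L_0)$, where $g_j$ is continuous on $I$ and zero outside.

First, let $K=L_{-1}L_1+L_{-2}L_2$, which commutes with $L_0$ and obeys $0\le K\le C(1+L_0)^2$. By the Ward identities, inserting powers of $K$ into (3) or (15) amounts to applying the same differential operator in $(w,\beta)$. Cauchy's estimate allows us to differentiate (10) and (11). Hence (12) holds for $f_j=K^{m_j}e^{-s_jL_0}$.

Second, define $\|Y\|_{p,J}^p=\mathrm{Tr}_J|Y|^p/\mathcal N_J$. The case of $2n$ operators in (12) shows that $\|e^{-sL_0/2}O_Je^{-sL_0/2}\|_{2n,J}\le C\lambda_J^{1/2}$. For functions $f_j$ of $L_0$ and $K$, Hölder's inequality then gives

$$
\frac{|T_J|}{\mathcal N_J\lambda_J^{n/2}}\le C\prod_j\|e^{sL_0}f_j\|_{2n,J}\le C\prod_j\|e^{(s+1)L_0}f_j\|_\infty. \tag{16}
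$$

For large $s$, the right side of (12) is continuous in the last norm by (V4). The Stone–Weierstrass theorem thus extends (12) to all continuous functions of $(L_0,K)$ which vanish at large $L_0$.

These include $\Pi\,g(L_0)$ for continuous $g$ of compact support. Indeed, $\Pi$ projects onto the kernel of $K$, and at bounded $L_0$ the nonzero spectrum of $K$ stays away from zero. This holds because $K$ is positive definite on each descendant level and depends continuously on the primary weight, which by (c) cannot approach zero.

Third, the same argument without operators gives $\mathrm{Tr}_J\,\Pi g(L_0)/\mathcal N_J\to\int g\,d\mu$. Since $\mu$ has no atoms, the first inequality in (16) lets us pass to sharp edges. On the right side of (12) this limit is immediate from the rules below. In particular, the number $N$ of states in our window satisfies

$$
N/\mathcal N_J\to\mu_I\equiv\mu(I). \tag{17}
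$$

For $f_j=\Pi g_j$ no descendants contribute, and (15) is simply the function

$$
\prod_j g_j(P_j)\,k_j(P_j,P_{j+1}),\qquad k_j(P,P')=\sqrt{C_0(P,P')}\;e^{-i\phi(P^2-P'^2)}.
$$

To compute $\Lambda_\pi$ we apply the above moves to this function, while scanning the points from left to right. When $m$ chords are open we hold a function $\psi(p_0,\dots,p_m)\in L^2(\mu^{m+1})$, with the $l$-th open chord lying between $p_{l-1}$ and $p_l$. We start from $\psi=g_1(p_0)$ and set $g_{n+1}=1_I$. If point $j$ opens a chord,

$$
\psi\to\psi(p_0,\dots,p_m)\,k_j(p_m,p_{m+1})\,g_{j+1}(p_{m+1}). \tag{18}
$$

If it closes the $l$-th open chord,

$$
\psi\to g_{j+1}(p_{m-1})\int d\mu(p_m)\,k_j(p_m,p_{m-1})\,(U_{m-1}\cdots U_l\,\psi)(p_0,\dots,p_m). \tag{19}
$$

Here $U_r$ is the unitary of (V3) acting on $p_r$, with $p_{r\pm1}$ as parameters. The product is empty for $l=m$. The integral is the move (V2), which identifies the momenta on the two sides of the pair. At the end, $\Lambda_\pi=\int\psi\,d\mu(p_0)$.

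### 3.3 Suppression of Crossings

We take $\delta\le1$. The last variable of $\psi$ always lies in the window. By unitarity and the Cauchy–Schwarz inequality, each of (18) and (19) multiplies $\|\psi\|$ by at most $C\sqrt{\mu_I}$. The initial function and the final integral give one such factor each. Thus for $n=2k$,

$$
|\Lambda_\pi|\le C^k\mu_I^{k+1}. \tag{20}
$$

A crossing costs one more power of $\mu_I$. To show this we need a bound on $\Omega$ when $P_s,P_3,P_t$ lie in the window and $P_1>0$ is arbitrary.

For $x$ in a compact subset of $(0,Q)$, the function $|S_b(x+iy)|$ lies between two positive multiples of $e^{\pi|y|(x-Q/2)}$. Put $a_i=\mathrm{Re}\,\alpha_i$, and take $u=Q+r+iy$ in (14), with $\max(a_2,a_4)<r<a_2+a_4$.

The four factors of the integrand which contain $\alpha_1$ have imaginary parts $\pm(y-P_1)+O(1)$ and real parts

$$
r-a_2,\qquad r-a_4,\qquad a_2+a_4-r,\qquad Q-r .
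$$

These lie in $(0,Q)$ and add up to $Q$. The other four factors have the same real parts, with imaginary parts $\pm y+O(1)$. In $\Delta_{12s}^2$ the real part is $a_2$ in the numerator and $a_2,a_2,Q-a_2$ in the denominator, so the exponentials in $P_1$ cancel. The same happens in $\Delta_{1t4}$. Therefore

$$
|\Omega|\le C\int dy\,e^{-\pi Q(|y|+|y-P_1|)}\le C(1+P_1)e^{-\pi QP_1}\le C. \tag{21}
$$

Now let $\pi$ have a crossing, and consider the first step (19) with $l<m$. No $U$ has acted before it, so all variables of $\psi$ lie in the window. The operators $U_l,\dots,U_{m-2}$ leave the supports in $p_{m-1}$ and $p_m$ unchanged. The output of $U_{m-1}$ is restricted to the window by $g_{j+1}$.

We may thus replace $U_{m-1}$ by $1_IU_{m-1}1_I$, with $p_m$ in the window and $p_{m-2}$ arbitrary. By (21), its Hilbert–Schmidt norm is at most $C\mu_I$. Estimating all other steps as before, we find

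$$
|\Lambda_\pi|\le C^k\mu_I^{k+2}\qquad\text{if $\pi$ has a crossing}, \tag{22}
$$

uniformly in the positions $\phi$.

### 3.4 The Semicircle Law

A non-crossing pairing involves no $U$, and the phases of $k_j$ cancel along each chord. Its chords cut the disk into $k+1$ faces, and each $g_j$ belongs to one face $F$. The rules (18) and (19) reduce to

$$
\Lambda_\pi=\int\prod_F\Big[d\mu(P_F)\prod_{j\in F}g_j(P_F)\Big]\prod_{\text{chords}}C_0(P_F,P_{F'}), \tag{23}
$$

where $F,F'$ are the faces on the two sides of a chord.

On the window, $C_0=C_*(1+O(\delta))$, where $C_*=C_0(P_*,P_*)$ and $P_*$ corresponds to $h_*$. The density of $\mu$ is constant to the same accuracy, and $\mu_I=O(\delta)$. On our $N$ states we define the matrices

$$
R_{AB}=\frac{\langle A|O|B\rangle}{\sigma},\qquad\sigma^2=\lambda_JC_*\mu_I,\qquad \hat t=\frac{L_0-h_*}{\delta}. \tag{24}
$$

Combining (12), (17), (22) and (23), we arrive at the main result.

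> **Result.** In any CFT obeying (a)–(c), for any $h_*>\frac{c-1}{24}$ and any continuous functions $g_j$ on $[0,1]$,
>
> $$
> \lim_{J\to\infty}\frac1N\mathrm{Tr}\big[g_1(\hat t)R\,g_2(\hat t)R\cdots g_n(\hat t)R\big]=\sum_{\pi\ \text{non-crossing}}\ \prod_F\int_0^1dt\prod_{j\in F}g_j(t)+O(\delta). \tag{25}
> $$
>
> The limit exists at each fixed $\delta$, vanishes for odd $n$, and depends on the theory only through $c$ and $h_O$.

For $g_j=1$ the sum counts non-crossing pairings, which gives (2). At fixed $\delta$, the bound (20) shows that the limiting moments grow no faster than $C^k(2k-1)!!$. They therefore determine a unique probability measure, and the eigenvalue distribution of $R$ converges weakly to it as $J\to\infty$. As $\delta\to0$, this measure tends to

$$
\frac1{2\pi}\sqrt{4-r^2}\;dr,\qquad|r|\le2. \tag{26}
$$

The derivation extends to several orthonormal scalar primaries $O_a$, each normalized as in (24). The estimates of section 2 hold with $nh_O$ replaced by the sum of the weights. Since $E_0O_aO_{a'}E_0=0$ for $a\ne a'$, chords join only identical operators. The bound (21) already allows $\alpha_2\neq\alpha_4$. Hence (25) holds for any word in the $R_a$, with the sum restricted to pairings which match the labels.

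### 3.5 Comparison with ETH

The sum in (25) is the large $N$ limit of the same trace for independent Gaussian random matrices and a fixed diagonal matrix [22]. As $\delta\to0$, the $R_a$ thus become free semicircular variables. They are also free from the Hamiltonian, which equals $J+2L_0$ on our states. This is the random matrix property asked for in [3], at the level of all single-trace moments.

The estimates (1) are recovered with their prefactors. As $J\to\infty$,

$$
\overline{|\langle A|O|B\rangle|^2}\simeq\frac{C_*\lambda_J}{\mathcal N_J}\,\big(1+O(\delta)\big),
$$

$$
\overline{\langle A_1|O|A_2\rangle\cdots\langle A_{2k}|O|A_1\rangle}\simeq\sigma^{2k}N^{1-2k}\Big[\frac1{k+1}\binom{2k}{k}+O(\delta)\Big].
$$

The first line is the counterpart, for our set of states, of the variance found in [5]. The evidence for randomness lies in the Catalan coefficients of the second.

Assumption (c) cannot simply be dropped. Consider two or more compact free bosons and $O\propto\partial X\bar\partial X$ for one of them. Between states of equal spin in a window with $\delta<1$, only the product of zero modes $p_Lp_R$ contributes. This matrix commutes with $\hat t$. For $n=2$ and $g_1,g_2$ with disjoint supports, the left side of (25) then vanishes, while the sum on the right is $\int g_1\int g_2$.

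## 4 Conclusions

We have derived the semicircle law for heavy-light-heavy three-point functions in an individual CFT with a twist gap. At large spin, modular invariance makes the light operator a sum of many weakly correlated pieces, so its moments reduce to chord diagrams. The left-moving Virasoro algebra assigns a bounded kernel to each crossing. In a narrow window the crossings are therefore suppressed, and the planar diagrams of a Gaussian matrix remain.

Several questions are not settled by this argument. We take $J\to\infty$ before $\delta\to0$, so the window always contains exponentially many states. Level repulsion and the distribution of individual matrix elements are not determined. Removing the right-moving descendants would require control of heavy torus blocks.

At small spin both chiralities are hot, and the weight of a crossing becomes an out-of-time-order correlator in the Regge limit. We do not know whether a twist gap alone forces it to decay. Extending (25) to that regime is the main open problem.
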